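\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\ar}{\mathfrak{a}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Filling in behind horizons]{Filling in behind horizons, and the equivalence of definitions of the Bartnik--Bray inner mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inner mass of a closed hypersurface in an initial data set measures the largest black hole that can be placed inside it. In Bray's definition the competing fill-ins are smoothly attached and have asymptotically flat ends of their own. In the definition of Ellithy, Kakkat and McCormick they may be attached along a crease, and they stop at a marginally trapped boundary. Those authors conjectured that the two definitions agree.

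We prove this for all boundary data in dimensions $3$ and $4$, and in every dimension when the mean curvature vector is nowhere null or zero. No stability of the horizon is assumed, and extremal horizons are allowed. Under the same hypotheses, null-cobordant data admitting a fill-in with horizon also admit a fill-in without one. The main tool is a family of collars that continue a horizon into a strictly trapped region with almost no loss of area.
\end{abstract}

\section{Introduction}\label{S-intro}

A quasi-local mass assigns to a closed hypersurface $\Sigma$ in an initial data set a number meant to measure the mass that $\Sigma$ surrounds. Bartnik's definition \cite{Bartnik} works from the outside, by minimising the ADM mass over extensions. Bray \cite{Bray,BC} observed that the Penrose inequality suggests a dual definition, which works from the inside. This is the inner mass, and it is the subject of this article. Roughly, it is defined as follows.

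\begin{definition}[Informal]
Discard the region enclosed by $\Sigma$, and replace it by a fill-in that satisfies the dominant energy condition and contains a black hole. Record the least area needed to enclose the black hole. The \emph{inner mass} of $\Sigma$ is the supremum, over all such fill-ins, of the mass of the Schwarzschild black hole with that area.
\end{definition}

To make this precise, one must decide
\begin{enumerate}[(i)]
\item how well the fill-in has to match the exterior along $\Sigma$;
\item what it means for the fill-in to contain a black hole.
\end{enumerate}
Bray asks that the result be a complete initial data set, and that the fill-in have asymptotically flat ends of its own. Ellithy, Kakkat and McCormick \cite{EKM} recently relaxed both points. Their fill-ins are compact with marginally trapped inner boundary, and need only match along $\Sigma$ up to a crease in the sense of Kazaras, Khuri and Lin \cite{KKL}. The resulting quantity depends only on the boundary data, and can be estimated from below by explicit constructions. They conjectured that it equals Bray's inner mass whenever the data come from an asymptotically flat initial data set satisfying the dominant energy condition \cite[Remark 2.5]{EKM}. They also raised the question of when a horizon can be capped off in higher dimensions \cite[Section 1 and Remark 2.2]{EKM}.

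For Bartnik's outer mass in time symmetry, the analogue of point (i) was addressed by Jauregui \cite{J19} and McCormick \cite{McC}. Most of the difficulty here lies in point (ii), which asks us to continue a fill-in through its horizon. In time symmetry one can reflect across the horizon, but in general the reflection violates the energy condition. Earlier constructions get around this by assuming that the horizon is stable in a suitable sense. Engelhardt and Wall \cite{EW} continue a strictly stable marginal surface along a null hypersurface to an extremal surface and then reflect; see \cite{Wang} for the relation of their work to the inner mass. In dimension $3$, collars of Lin allow a spherical horizon satisfying a stability condition to be capped off, as explained in \cite[Remark 2.2]{EKM}. The conjecture, however, allows any horizon. It may be extremal, it may be a flat torus, and it may have future and past components that are not separately null-cobordant.

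We proceed in two stages. We first show that, at an arbitrarily small cost in area, a fill-in can be replaced by one for which all of the defining inequalities are strict. We then show that behind a strictly trapped boundary there is enough freedom to attach asymptotically flat ends.

Section \ref{S-smoothing} contains the tools for smoothing creases, and in Section \ref{S-collar} we construct the collars that are attached to a horizon. These are used in Section \ref{S-perturb} to carry out the first stage. The second stage and the equivalence of the definitions are in Section \ref{S-defns}, and in Section \ref{S-cap} we turn to fill-ins without horizon.

We now fix notation and recall the precise definitions. Throughout, $n\geq3$, $m=n-1$, and all manifolds and tensors are smooth. Orientability may be imposed on all manifolds or on none, with cobordism understood accordingly.

\begin{definition}
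An \emph{initial data set} is a Riemannian $n$-manifold $(M,g)$ with a symmetric $2$-tensor $K$. We set
\[
2\mu=R_g-|K|^2+(\tr K)^2,\qquad J=\dv K-d\tr K .
\]
The \emph{dominant energy condition} (DEC) is $\mu\geq|J|$, and it is \emph{strict} where $\mu>|J|$. The data set is \emph{asymptotically flat} if outside a compact set it consists of finitely many Euclidean ends, on which $g-\delta=O_2(r^{-q})$ and $K=O_1(r^{-q-1})$ with $q>\frac{n-2}2$, and if $\mu,J\in L^1$.
\end{definition}

A hypersurface with unit normal $\nu$ has \emph{Bartnik data} $\D=(\gamma,H,P,\omega)$. Here $\gamma$ is the induced metric, $H=\dv_\gamma\nu$, $P=\tr_\gamma K$, and $\omega$ is the tangential part of $K(\nu,\cdot)$. The null expansions are $\theta_\pm=H\pm P$. A closed hypersurface is a \emph{MOTS} if $\theta_+=0$ and a \emph{MITS} if $\theta_-=0$. We call it \emph{trapped} if each component has $\theta_+<0$ everywhere or $\theta_-<0$ everywhere. Replacing $K$ by $-K$ exchanges $\theta_+$ and $\theta_-$.

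Boosting the normal frame by a function $f$ replaces $(\theta_+,\theta_-,\omega)$ by $(e^f\theta_+,e^{-f}\theta_-,\omega+df)$. For data with the same metric, we write $\D'\succeq\D$ if there is an $f$ with
\begin{equation}\label{eq-crease}
\begin{gathered}
e^f\theta'_+\geq\theta_+,\qquad e^{-f}\theta'_-\geq\theta_-,\\
(e^f\theta'_+-\theta_+)(e^{-f}\theta'_--\theta_-)\geq|\omega'+df-\omega|^2 .
\end{gathered}
\end{equation}
This is the crease condition of \cite{KKL,EKM}. We write $\D'\succ\D$ if all three inequalities can be made strict. For $f=0$, \eqref{eq-crease} reads
\[
H'-H\geq\big((P'-P)^2+|\omega'-\omega|^2\big)^{1/2}.
\]
This inequality defines a convex cone that is preserved by boosts, so $\D''\succ\D'\succeq\D$ implies $\D''\succ\D$.

The boundary of a fill-in $W$ is divided into an \emph{outer} part, where $\nu$ points out of $W$, and an \emph{inner} part, where $\nu$ points into $W$. We write $\D(W)$ for the data of the outer boundary. The \emph{enclosing area} $\ar(W)$ is the infimum of the areas of closed hypersurfaces separating the outer boundary from the inner boundary and from all ends. By the coarea formula,
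\begin{equation}\label{eq-area}
\ar(W)=\inf\int_W|d\phi|,
\end{equation}
where $\phi:W\to[0,1]$ is Lipschitz and compactly supported, equal to $1$ on the outer boundary and to $0$ on the inner boundary. We set
\[
\m(W)=\frac12\left(\frac{\ar(W)}{|\Sph^m|}\right)^{\frac{n-2}{n-1}},
\]
and use the convention $\sup\emptyset=-\infty$.

\begin{definition}[\cite{EKM}, Definitions 2.1 and 2.3]
A \emph{fill-in with horizon} is a compact connected initial data set $\Omega$ satisfying the DEC, with connected outer boundary and nonempty inner boundary, each component of which is a MOTS or a MITS. The inner boundary is called the \emph{horizon}. We define
\[
\m_{BB}(\D):=\sup\{\m(\Omega):\Omega\text{ is a fill-in with horizon and }\D(\Omega)\succeq\D\}.
\]
\end{definition}

\begin{definition}[Bray]\label{def-Bray}
Let $M$ be a connected asymptotically flat data set without boundary that satisfies the DEC. Let $\Sigma\subset M$ be a closed connected separating hypersurface, let $M_+$ be the closed side of $\Sigma$ containing a chosen end, and let $\nu$ point into $M_+$. Consider all such data sets in which one side of $\Sigma$ is $(M_+,g,K)$ and the other side $\Omega$ is noncompact. Then $\m_{in}(\Sigma):=\sup\m(\Omega)$.
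\end{definition}

\begin{remark}
In both definitions we measure area inside the fill-in. If $\Sigma$ is outer-minimising in $M_+$, then allowing the enclosing hypersurfaces to enter $M_+$ changes nothing, by the argument for (A3) below. If it is not, the restriction is needed for the comparison to make sense. Otherwise $\m_{in}$ would be bounded by the size of any neck outside $\Sigma$, which the Bartnik data cannot detect.
\end{remark}

\subsection*{Summary of main results}\hspace{30mm}

Theorem \ref{thm-defns} shows that $\m_{in}=\m_{BB}$ for all $\Sigma$ when $n=3$ or $4$, and in every dimension when $H\neq\pm P$ at each point of $\Sigma$. The latter includes all hypersurfaces with spacelike mean curvature vector. We do not decide the conjecture when $n\geq5$ and $H=\pm P$ somewhere.\\

Theorem \ref{thm-perturb}, on which this rests, shows that the inequalities defining a fill-in with horizon can all be made strict with arbitrarily small loss of enclosing area. An exception would require $n\geq5$, a Ricci-flat horizon, and $H\leq|P|$ somewhere on the outer boundary.\\

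Theorem \ref{thm-cap} shows, under the same hypotheses, that cobordism is the only obstruction to removing the horizon from a fill-in.

\section{Locally smoothing creases}\label{S-smoothing}

In this section we explain how to glue initial data sets along a strict crease while keeping track of the enclosing area. We use four properties of $\ar$.
\begin{enumerate}[({A}1)]
\item If $g'\geq c^2g$, then $\ar(W,g')\geq c^m\ar(W,g)$.
\item Cutting off an end, or a collar of an inner boundary component, does not decrease $\ar$.
\item If the outer boundary $S$ of $W_1$ is a union of inner boundary components of $W_2$, then $\ar(W_1\cup W_2)\geq\ar(W_1)+\ar(W_2)-|S|$.
\item If $g=N^2ds^2+\gamma_s$ on $[s_0,s_1]\times S$ and $dA_{\gamma_s}\geq c\,dA_\gamma$, then $\ar\geq c|S|_\gamma$.
\end{enumerate}
The first two are immediate, and (A4) follows by integrating $|\p_s\phi|$ in \eqref{eq-area}. For (A3), take a test function $\phi$ on the union and cut it off on either side of $S$. This gives
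\[
\ar(W_1)\leq\int_{W_1}|d\phi|+\int_S(1-\phi),\qquad \ar(W_2)\leq\int_{W_2}|d\phi|+\int_S\phi,
\]
and we add these inequalities.

We also use the following deformation. Given functions $v$ and $\eta$, set
\begin{equation}\label{eq-deform}
g_\veps=e^{2\veps v}g,\qquad K_\veps=e^{\veps v}(K-\veps\eta g).
\end{equation}
When $\eta=0$ we have
\begin{align*}
e^{2\veps v}\mu_\veps&=\mu-m\veps\Delta v-\tfrac12m(n-2)\veps^2|\nabla v|^2,\\
e^{\veps v}J_\veps&=J+m\veps K(\nabla v,\cdot).
\end{align*}
Subtracting $\veps\eta g$ from $K$ changes $\mu$ by $-m\veps\eta\tr K+O(\veps^2)$ and $J$ by $m\veps\,d\eta$. So, writing
\[
\Q(v,\eta):=-\Delta v-|K||\nabla v|-|\tr K||\eta|-|\nabla\eta|,
\]
we have on compact sets
\begin{equation}\label{eq-deform-DEC}
e^{2\veps v}(\mu_\veps-|J_\veps|_{g_\veps})\geq\mu-|J|+m\veps\Q(v,\eta)-O(\veps^2).
\end{equation}
On a hypersurface, $\omega$ is unchanged and
\begin{equation}\label{eq-deform-theta}
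e^{\veps v}\theta_{\pm,\veps}=\theta_\pm+m\veps(\p_\nu v\mp\eta).
\end{equation}

Let $\Phi(t)=e^{-1/t}$ for $t>0$ and $\Phi(t)=0$ otherwise, so that $\Phi''/\Phi'\to\infty$ as $t\downarrow0$. Let $d$ be the distance to a compact boundary component. For $\delta$ and $\veps$ small, the exact formulas above show that the choice
\begin{equation}\label{eq-bump}
v=-\Phi(\delta-d),\qquad\eta=0
\end{equation}
preserves the DEC and makes it strict on $\{d<\delta\}$.

The next proposition is a local version, allowing boosts, of the corner smoothing of Miao \cite{Miao}.

\begin{prop}\label{prop-glue}
Let $W_1$ and $W_2$ satisfy the DEC and be joined along a closed hypersurface $S$. Suppose that the data on $S$, with respect to the normal pointing from $W_1$ to $W_2$, satisfy $\D_1\succ\D_2$. Then for any $\veps>0$ and any neighbourhood $U$ of $S$, there are smooth data on $W_1\cup W_2$ that satisfy the DEC and agree with the given data outside $U$. After pulling back by a bi-Lipschitz homeomorphism supported in $U$, the new metric is at least $1-\veps$ times the given one.
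\end{prop}

In particular, by (A1), the smoothing decreases $\ar$ by as little as we please.

\begin{proof}
Apply \eqref{eq-bump} on both sides of $S$ with the same small parameters. The induced metrics still agree and the crease is still strict, so we may assume that the DEC is strict along $S$ on both sides.

We first remove the boost $f$ in \eqref{eq-crease}. Write $g=ds^2+\gamma_s$, $s\leq0$, on $W_1$ near $S$, and consider the Lorentzian metric
\[
-dt^2+g+2tK+t^2B.
\]
The slice $t=0$ carries the data $(g,K)$. Along it, the spatial part of the Einstein tensor $G$ is $B-(\tr B)g$ plus terms independent of $B$. We may therefore choose $B$ so that, along $S$,
\[
G=\mu^{-1}(\mu\,dt+J)\otimes(\mu\,dt+J).
\]
Since $\mu>|J|$, we have $G(X,Y)>0$ for all nonzero future causal $X,Y$ at points of $S$, and hence at nearby points. So every spacelike hypersurface near $S$ satisfies the strict DEC.

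Choose $\zeta$ supported in $[-3,0]$, smooth on $(-\infty,0]$, with $\zeta(0)=0$, $\zeta'(0)=1$ and $|\zeta'|\leq1$. Replace the slice by the graph
\[
t=\delta\zeta(s/\delta)\tanh f .
\]
Its data on $S$ are $\D_1$ boosted by $f$. It is unchanged for $s\leq-3\delta$, and for $s\geq-3\delta$ its metric is
\[
(1-\zeta'^2\tanh^2f)ds^2+\gamma_0+O(\delta).
\]
Consider the piecewise linear homeomorphism of $[-\sqrt\delta,0]$ that has slope $\min(\cosh f)^{-1}$ on $[-3\delta,0]$ and slope $1+O(\sqrt\delta)$ on the rest. It defines a $(1+O(\sqrt\delta))$-Lipschitz map from the new slice to the old one. We may thus assume $f=0$.

Now take Gaussian coordinates on both sides and extend each data set smoothly across $S$. Write $g_i=ds^2+\gamma_i(s)$ and $\gamma_2-\gamma_1=sT$. Fix a smooth function $F_1$ with $F_1(t)=0$ for $t\leq-1$, $F_1(t)=t$ for $t\geq1$, and $F_1''>0$ on $(-1,1)$. With $F(s)=\delta F_1(s/\delta)$, set
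\[
g=ds^2+\gamma_1+FT,\qquad K=K_1+F'(K_2-K_1).
\]
The derivative $F''$ enters $\mu$, $J(\nu)$ and the tangential part of $J$ only through the terms $-\p_sH$, $-\p_sP$ and $\p_s\omega$ respectively. So for $|s|\leq\delta$,
\[
(\mu,J)=F''\big(V+O(\delta)\big)+E(F')+O(\delta),
\]
where
\[
V=\big(H_1-H_2,\ (P_1-P_2)ds+\omega_2-\omega_1\big).
\]
Here $E$ is continuous on $[0,1]\times S$, and $E(0)$ and $E(1)$ are the values of $(\mu,J)$ on the two sides of $S$.

All of $V$, $E(0)$ and $E(1)$ lie in the open cone $\{\mu>|J|\}$. So there is a $c>0$ such that, for small $\delta$, the DEC holds wherever $F'\notin[c,1-c]$. Where $F'\in[c,1-c]$ we have $F''\geq c'/\delta$ with $c'>0$, and the first term dominates. Finally, the metric has changed by $O(\delta)$ in $C^0$.
\end{proof}

For Definition \ref{def-Bray}, the exterior must be left exactly as it is. As in \cite[Theorem 3.3]{McC} (cf. \cite{J19}), we arrange this by moving the seam slightly off $\Sigma$ before smoothing.

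\begin{lemma}\label{lem-nudge}
Let $\Sigma$ be a closed hypersurface, with data $\D$, in the interior of a data set $M$ satisfying the DEC. Let $W$ satisfy the DEC, strictly along its outer boundary, and suppose $\D(W)\succ\D$. Then for any $\veps>0$ we can modify $W$ near its outer boundary to obtain a data set $W'$ that satisfies the DEC, has $\ar(W')\geq\ar(W)-\veps$, and joins smoothly onto the outer side of $\Sigma$ in $M$.
\end{lemma}

\begin{proof}
Let $\Sigma_\delta$ be the parallel hypersurface at distance $\delta$ inside $\Sigma$. Its data converge smoothly to $\D$ as $\delta\to0$. A $C^\infty$-small change of the metric of $W$, supported where the DEC is strict, makes the outer boundary isometric to $\Sigma_\delta$. For small $\delta$, the DEC and the strict crease inequality persist. Attach the layer between $\Sigma_\delta$ and $\Sigma$, and apply Proposition \ref{prop-glue} with $U$ disjoint from $\Sigma$. The area bound follows from (A1), (A3) and (A4).
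\end{proof}

The last tool says that on a connected fill-in, a strict inequality in one place can be spread everywhere.

\begin{lemma}\label{lem-spread}
Let $W$ be compact and connected and satisfy the DEC. Suppose that each inner boundary component is a MOTS, a MITS or trapped. Assume one of the following:
\begin{enumerate}[(i)]
\item the DEC is strict at some point;
\item some inner boundary component is trapped;
\item there are functions $v,\eta$, vanishing near each boundary component that is not an inner MOTS, such that $\Q(v,\eta)\geq0$, $\Q(v,\eta)\not\equiv0$, and $\p_\nu v\leq\eta$ on the inner boundary.
\end{enumerate}
Then the data have arbitrarily $C^\infty$-small perturbations that satisfy the strict DEC and have trapped inner boundary. On the outer boundary these have the same $\gamma,P,\omega$ and strictly larger $H$.
\end{lemma}

\begin{proof}
Case (ii) reduces to case (i) by applying \eqref{eq-bump} at the trapped component. In case (i) set $v=\eta=0$. In either remaining case, choose a closed interior ball $B$ on which $\mu>|J|$ or $\Q(v,\eta)>0$, respectively.

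Let $u$ be a Morse function that equals the distance to $\p W$ near $\p W$. Since $W$ is connected, we may compose with a diffeomorphism supported in the interior so that all critical points of $u$ lie inside $B$. For $c$ large, $v_o=1-e^{cu}$ satisfies
\[
\Q(v_o,0)=ce^{cu}\big(c|\nabla u|^2+\Delta u-|K||\nabla u|\big)>0
\]
away from the interior of $B$. Moreover $v_o=0$ on $\p W$, with $\p_\nu v_o=c$ on the outer boundary and $\p_\nu v_o=-c$ on the inner boundary. We have
\[
\Q(v+\delta v_o,\eta)\geq\Q(v,\eta)+\delta\Q(v_o,0).
\]
Apply \eqref{eq-deform} with the pair $(v+\delta v_o,\eta)$, choosing first $\delta$ and then $\veps$ small. The conclusions follow from \eqref{eq-deform-DEC} and \eqref{eq-deform-theta}.
\end{proof}

\section{Construction of collars}\label{S-collar}

We would like to attach to a MOTS a piece of initial data that ends in a trapped boundary and loses almost no area. The constructions are in the spirit of Mantoulidis and Schoen \cite{MS}. Degenerate minimal horizons were treated, for Bartnik extensions in time symmetry, by Chau and Martens \cite{CM}. In this section $S$ is a closed connected $m$-manifold with a metric $\gamma$ and a one-form $\omega$.

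\begin{definition}
We say that $(\gamma,\omega)$ \emph{admits collars} if for every $\veps>0$ there is a compact connected data set $W$ such that:
\begin{enumerate}[(i)]
\item $W$ satisfies the DEC, and its inner boundary is nonempty and trapped;
\item its outer boundary is $(S,\gamma)$, has $H>|P|$, and has one-form differing from $\omega$ by an exact form;
\item $\ar(W)>|S|_\gamma-\veps$.
\end{enumerate}
\end{definition}

We do not require $W$ to be a product. The value of $\theta_-$ on the MOTS plays no role, because
\begin{equation}\label{eq-attach}
\D(W)\succ\D\quad\text{for all data $\D$ with metric $\gamma$, one-form $\omega$ and $\theta_+=0$.}
\end{equation}
Indeed, choose $f$ in \eqref{eq-crease} so that the one-forms agree, and then subtract a large constant from $f$.

Define the operator
\[
L_{\gamma,\omega}\varphi:=-\Delta\varphi+2\langle\omega,\nabla\varphi\rangle+\big(\tfrac12R_\gamma+\dv\omega-|\omega|^2\big)\varphi .
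\]
Its adjoint is $L_{\gamma,-\omega}$, and
\begin{equation}\label{eq-gauge}
L_{\gamma,\omega+df}(e^f\varphi)=e^fL_{\gamma,\omega}\varphi .
\end{equation}
Any operator of this form, with any potential, has a real simple principal eigenvalue with a positive eigenfunction, and its adjoint has the same principal eigenvalue \cite[Lemma 4.1]{AMS}. We denote the principal eigenvalue of $L_{\gamma,\omega}$ by $\lambda(\gamma,\omega)$.

Let $\varphi$ and $\varphi^*$ be positive principal eigenfunctions of $L_{\gamma,\omega}$ and $L_{\gamma,-\omega}$. Set $\psi=\sqrt{\varphi\varphi^*}$ and $\omega_o=\omega+\frac12d\log(\varphi^*/\varphi)$. By \eqref{eq-gauge},
\begin{equation}\label{eq-symm}
L_{\gamma,\omega_o}\psi=L_{\gamma,-\omega_o}\psi=\lambda(\gamma,\omega)\psi .
\end{equation}

Our first three collars are of the form
\begin{equation}\label{eq-ansatz}
g=N^2ds^2+\gamma_s,\qquad K=N(ds\otimes\omega_s+\omega_s\otimes ds)+\kappa N^2ds^2,
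\end{equation}
with $s\in[-\ell,0]$ and outer boundary at $s=0$. The leaves have $P=0$, one-form $\omega_s$, and second fundamental form $A=\p_s\gamma_s/2N$. The Gauss and Codazzi equations give
\begin{equation}\label{eq-constraints}
\begin{split}
\mu\pm J(\nu)&=N^{-1}L_{\gamma_s,\pm\omega_s}N-N^{-1}\p_sH-\tfrac12(H^2+|A|^2)\pm\kappa H,\\
J|_{TS}&=N^{-1}\p_s\omega_s+H\omega_s-N^{-1}d_S(N\kappa).
\end{split}
\end{equation}

\begin{lemma}\label{lem-stable}
If $\lambda(\gamma,\omega)>0$, then $(\gamma,\omega)$ admits collars.
\end{lemma}

\begin{proof}
Take $N=\psi$, $\gamma_s=\gamma$, $\omega_s=\omega_o$ and $\kappa=0$. Then $\mu=\lambda>0$, $J=0$, and every leaf has $H=P=0$. Now apply Lemma \ref{lem-spread} and (A4).
\end{proof}

When $\lambda=0$, this cylinder is vacuum. The next lemma covers the rotating case, which includes the horizon of extremal Kerr. Shrinking $\omega_o$ as we move inwards frees up energy, but it also creates a current. We must choose the rates so that the first effect wins.

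\begin{lemma}\label{lem-rotating}
If $\lambda(\gamma,\omega)=0$ and $\omega$ is not exact, then $(\gamma,\omega)$ admits collars.
\end{lemma}

\begin{proof}
Since $\omega_o\not\equiv0$, we may scale $\psi$ so that $\int\psi^2|\omega_o|^2=|S|$. On $[-3,0]$ define $a$ and $b$ by $a(0)=0$ and
\begin{align*}
a'&=3\sqrt2\,e^{\sqrt2s}-4e^{2s}-\tfrac1{10}(1+e^s),\\
b&=3\big(e^{2s}-e^{\sqrt2s}\big)-\tfrac1{10}(1-e^s-s).
\end{align*}
Then $b(0)=0$, $a'(0)=3\sqrt2-\frac{21}5>0$ and $a'(-3)<0$. Moreover,
\begin{equation}\label{eq-ode}
\begin{split}
q&:=a'+b'=2e^{2s}>0,\\
c&:=-a''-2b-q=\tfrac1{10}e^s+\tfrac15(1-e^s-s)>0 .
\end{split}
\end{equation}

For functions $y,f$ on $[-3,0]\times S$ to be chosen, take in \eqref{eq-ansatz}
\begin{gather*}
\gamma_s=e^{2\veps a/m}\gamma,\qquad N=e^{\veps y}\psi,\\
\omega_s=(1+\veps b)\omega_o+\veps\,d_Sf,\qquad N\kappa=\veps\,\p_sf .
\end{gather*}
Then $H=\veps a'/N$. By \eqref{eq-symm} we have $2\langle\omega_o,\nabla\psi\rangle+\psi\dv\omega_o=0$. Using this and \eqref{eq-gauge} in \eqref{eq-constraints}, and writing $u_\pm=\psi(y\mp f)$, we find
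\begin{align*}
\mu\pm J(\nu)&=\veps\big(\psi^{-1}L_{\gamma,\pm\omega_o}u_\pm-2b|\omega_o|^2-a''\psi^{-2}\big)+O(\veps^2),\\
J|_{TS}&=\veps q\,\psi^{-1}\omega_o+O(\veps^2).
\end{align*}

We choose $u_\pm$ so that, for both signs, the bracket equals
\[
E:=\tfrac12q\big(|\omega_o|^2+\psi^{-2}\big)+c\,\psi^{-2}.
\]
The kernels of both adjoint operators are spanned by $\psi$. So by the Fredholm alternative this is possible, smoothly in $s$, because
\[
\int_S\psi^2\big(E+2b|\omega_o|^2+a''\psi^{-2}\big)=|S|\,(q+c+2b+a'')=0 .
\]
This determines $y$ and $f$. Since $\frac12(|\omega_o|^2+\psi^{-2})\geq\psi^{-1}|\omega_o|$, we obtain
\[
\mu-|J|\geq\veps c\,\psi^{-2}-O(\veps^2)>0
\]
for small $\veps$.

The outer boundary has metric $\gamma$, $H>0=P$, and one-form differing from $\omega$ by an exact form. The inner boundary has $H<0=P$. By (A4), $\ar\geq(1-O(\veps))|S|$.
\end{proof}

When $\omega$ is exact, we vary the metric instead. The hypothesis of the next lemma is deliberately weak, since in Section \ref{S-perturb} we will not know that the eigenvalue along the path has a sign.

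\begin{lemma}\label{lem-path}
Let $\gamma_\tau$, $\tau\in[0,\tau_o]$, be a smooth path of metrics with $\gamma_0=\gamma$, and write $\lambda_\tau=\lambda(\gamma_\tau,0)$. Suppose there are arbitrarily small $t>0$ with
\begin{equation}\label{eq-record}
\lambda_t>0\qquad\text{and}\qquad\int_0^t|\lambda_\tau|\,d\tau\leq3t\lambda_t .
\end{equation}
Then $(\gamma,0)$ admits collars.
\end{lemma}

\begin{proof}
Let $\psi_\tau$ be the positive $L^2$-normalised eigenfunctions, and choose constants with $0<c_o\leq\psi_\tau^2\leq C_o$. Fix $t$ as in \eqref{eq-record}, and set $\veps=\sqrt t$ and $\tau(s)=t\min(-s,1)$. We take $K=0$ and
\[
g=N^2ds^2+e^{2\veps a(s)/m}\gamma_{\tau(s)},\qquad N^2=\veps\,\psi_{\tau(s)}^2/\lambda_t,
\]
where the continuous function $a$ is defined as follows.

By \eqref{eq-record}, there is a smooth function $q$ on $[-1,0]$ with
\[
q\geq1+2C_o|\lambda_{\tau(s)}|/\lambda_t,\qquad\int_{-1}^0q\leq2+6C_o .
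\]
On $[-1,0]$ let $a(0)=0$, $a'(0)=1$ and $a''=-q$, so that $1\leq a'\leq3+6C_o$. On $[-\ell,-1]$ let $a'(-1)=4+6C_o$ and $a''=c_o/2$, and choose $\ell$ so that $a'(-\ell)=-1$. Then $\ell$, $a$ and $a'$ are bounded independently of $t$.

On each of the two pieces we have $NH=\veps a'+O(\veps^2)$, $N|A|=O(\veps)$ and $N\p_sH=\veps a''+O(\veps^2)$. So \eqref{eq-constraints} gives
\[
N^2\mu=\veps\big(e^{-2\veps a/m}\psi_\tau^2\lambda_\tau/\lambda_t-a''\big)+O(\veps^2),
\]
with error terms uniform in $t$. This is positive for small $t$.

Also $H>0$ at $s=0$ and $H<0$ at $s=-\ell$. At $s=-1$ the mean curvature is strictly larger on the inner side, so Proposition \ref{prop-glue} smooths the seam. By (A4), the enclosing area is at least $(1-O(\veps))|S|$.
\end{proof}

A flat torus has no nearby metrics with positive eigenvalue, so a different idea is needed for it. We first make one direction of the torus very short, which costs almost no area if we pass through MOTS. We then insert a small Kaluza--Klein bubble, of the kind found by Witten \cite{Witten} and by Brill and Pfister \cite{BP}.

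\begin{lemma}\label{lem-flat}
If $\gamma$ is flat and $m\in\{2,3\}$, then $(\gamma,0)$ admits collars.
\end{lemma}

\begin{proof}
We begin with the bubble. Let $\xi$ be a non-increasing cut-off function, equal to $1$ for $r\leq1$ and to $0$ for $r\geq\frac32$. Define $h$ by $h(0)=0$ and $h'=\xi\cos r$. Let $w(0)=F$ be a large constant, and let $w'$ increase from $0$ near $r=0$ to $1$ for $r\geq1$. With $p=m-1$ and $z\in\R/2\pi\mathbb Z$, the metric
\[
dr^2+w^2g_{\Sph^p}+h^2dz^2
\]
is smooth on $\R^2\times\Sph^p$ and has scalar curvature
\[
p(p-1)\frac{1-w'^2}{w^2}-2p\frac{w''}w-2\frac{h''}h-2p\frac{w'h'}{wh}.
\]
For $r\leq1$ this is at least $2-O(1/F)>0$. For $r\geq1$ it equals $\frac2h(-h''-ph'/w)$, which is nonnegative because $-h''\geq h'\geq0$ there. For $r\geq\frac32$ the metric is that of $(\R^m\setminus\text{ball})\times\Sph^1$. By scaling, there is a constant $C$ with the following property. A flat region $B^m_{Cl}\times\Sph^1$, whose circle has length $l$, can be replaced by a compact piece with $R\geq0$, and $R>0$ somewhere, that agrees with it near the boundary.

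Every closed flat manifold of dimension $2$ or $3$ is foliated by parallel closed geodesics, and a generic one has a product neighbourhood $B^{m-1}\times\Sph^1$ (see \cite[\S4]{Scott}). Split $\gamma=\gamma_\parallel+\gamma_\perp$ accordingly. For $T$ large, $\veps$ small and $s\in[-1,0]$, set
\[
\gamma_s=e^{2\veps s}\big(e^{2(m-1)Ts}\gamma_\parallel+e^{-2Ts}\gamma_\perp\big),\qquad g=ds^2+\gamma_s .
\]
The leaves are flat, with $A$ parallel, $|A|$ constant and $H=m\veps$. For $K=-A+\kappa\,ds^2$ with $\kappa$ constant, we compute
\[
\mu=-J(\nu)=-|A|^2-\kappa H,\qquad J|_{TS}=0 .
\]
Choosing $\kappa=-|A|^2/H$ gives a vacuum collar $\mathcal C$. Its leaves have $\theta_+=0$, $\theta_-=2m\veps>0$ and $\omega=0$, and by (A4) it has $\ar(\mathcal C)\geq e^{-m\veps}|S|_\gamma$.

The inner leaf $(S,\gamma_{-1})$ contains a product $B^{m-1}_\rho\times\Sph^1$, whose radius $\rho$ tends to infinity and whose circle length $l$ tends to zero as $T\to\infty$. In the flat slab $[-1,1]\times(S,\gamma_{-1})$, with $K=0$, insert one bubble. The segments $[-1,1]\times\{x\}$ miss the bubble except for $x$ in a set of area $O(l^m)$. So the result has $\ar\geq|S|_{\gamma_{-1}}-O(l^m)$.

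Lemma \ref{lem-spread}(i) perturbs this slab so that its outer boundary has $H>0=P$ and its inner boundary is trapped. By \eqref{eq-attach} and Proposition \ref{prop-glue}, we can glue it to the inner boundary of $\mathcal C$. Lemma \ref{lem-spread}(ii), applied to the union, then makes both $\theta_+$ and $\theta_-$ positive on the outer boundary. By (A3), the enclosing area is as close to $|S|_\gamma$ as we please.
\end{proof}

We collect these constructions as follows.

\begin{prop}\label{prop-collars}
Suppose that $\lambda(\gamma,\omega)\geq0$ and that $(\gamma,\omega)$ does not admit collars. Then $\lambda(\gamma,\omega)=0$, $\omega$ is exact, $\gamma$ is Ricci-flat, and $m\geq4$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem-stable} and \ref{lem-rotating}, $\lambda(\gamma,\omega)=0$ and $\omega$ is exact. So $\lambda(\gamma,0)=0$, by \eqref{eq-gauge}. Let $\psi$ be the normalised eigenfunction, so that $\Delta\psi=\frac12R_\gamma\psi$. Varying $\int|\nabla\psi|^2+\frac12R_\gamma\psi^2$ gives
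\[
\frac d{d\tau}\Big|_{\tau=0}\lambda(\gamma+\tau h,0)=\int_S\langle h,Z\rangle,
\]
where
\[
Z=\psi\nabla^2\psi-\tfrac12\psi^2\Ric-\tfrac14\Delta(\psi^2)\gamma .
\]
If $Z\not\equiv0$, then the path $\gamma+\tau Z$ satisfies \eqref{eq-record}, and Lemma \ref{lem-path} gives a contradiction. So $Z=0$. Taking the trace gives $\Delta(\psi^2)=0$, so $\psi$ is constant and $\Ric=0$. If $m\leq3$ then $\gamma$ is flat, which Lemma \ref{lem-flat} excludes.
\end{proof}

\section{Perturbing fill-ins with horizon}\label{S-perturb}

We now use the collars to replace a fill-in with horizon by one for which every inequality is strict.

\begin{definition}
A fill-in with horizon $\Omega$ is \emph{flexible} if for every $\veps>0$ there is a compact connected data set $\Omega'$ satisfying the strict DEC, with nonempty trapped inner boundary, such that
\[
\D(\Omega')\succ\D(\Omega)\qquad\text{and}\qquad\ar(\Omega')>\ar(\Omega)-\veps .
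\]
Otherwise $\Omega$ is \emph{rigid}.
\end{definition}

A rigid fill-in satisfies none of the hypotheses (i)--(iii) of Lemma \ref{lem-spread}. By (A2), if we cut a collar of a horizon component off a rigid fill-in, the same is true of what remains. In particular, if the new boundary component is a MOTS, then what remains is again rigid.

We recall the first variation of $\theta_+$ under a deformation with velocity $\varphi\nu$ (see \cite{AMS,Galloway}). Writing $\chi=A+K|_{TS}$, it is
\begin{equation}\label{eq-variation}
\begin{gathered}
\p_t\theta_+=(L_{\gamma,\omega}-V)\varphi+\theta_+\big(\tr K-\tfrac12\theta_+\big)\varphi,\\
V:=\mu+J(\nu)+\tfrac12|\chi|^2\geq0 .
\end{gathered}
\end{equation}
The following lemma adapts an argument of Galloway \cite{Galloway}. There the horizon is assumed not to admit positive scalar curvature; here Lemma \ref{lem-path} takes the place of that assumption.

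\begin{lemma}\label{lem-local}
Let $\Omega$ be rigid, and let $S$ be a component of its horizon that is a MOTS. Then $n\geq5$, $S$ is Ricci-flat with $\chi=0$, and a neighbourhood of $S$ in $\Omega$ is foliated by MOTS.
\end{lemma}

\begin{proof}
The data $(\gamma,\omega)$ of $S$ do not admit collars. Otherwise we could attach a collar by \eqref{eq-attach} and Proposition \ref{prop-glue}, and then (A3) and Lemma \ref{lem-spread}(ii) would show that $\Omega$ is flexible.

Let $\lambda'$ be the principal eigenvalue of $L_{\gamma,\omega}-V$, with eigenfunction $\varphi>0$. If $\lambda'<0$, then moving $S$ into $\Omega$ with velocity $\varphi\nu$ makes it trapped, which contradicts rigidity. So $\lambda'\geq0$. Pairing with the principal eigenfunction $\varphi^*$ of $L_{\gamma,-\omega}$ gives
\[
\big(\lambda(\gamma,\omega)-\lambda'\big)\int\varphi\varphi^*=\int V\varphi\varphi^*\geq0 .
\]
Proposition \ref{prop-collars} now shows that $n\geq5$, $\gamma$ is Ricci-flat, $\omega$ is exact and $\lambda(\gamma,\omega)=0$. It follows that $\lambda'=0$ and $V=0$, so $\chi=0$.

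Since $\lambda'=0$, the inverse function theorem gives a smooth foliation of a neighbourhood of $S$ by leaves $S_t$, $t\geq0$, on each of which $\theta_+$ is a constant $\theta(t)$ \cite[Lemma 2.3]{Galloway}. By rigidity, $\theta(t)\geq0$. Let $\varphi_t>0$ be the normal speed of the foliation, and let $\gamma_t,\omega_t$ be the data of $S_t$. By \eqref{eq-variation}, there is a constant $C$ such that
\[
\frac{\theta'-C\theta}{\varphi_t}\leq\frac{L_{\gamma_t,\omega_t}\varphi_t}{\varphi_t}=\tfrac12R_{\gamma_t}+\dv Y-|Y|^2,
\]
where $Y=\omega_t-d\log\varphi_t$.

Let $\psi_t$ be the normalised eigenfunction for $\lambda_t=\lambda(\gamma_t,0)$. As in \cite{GS}, we multiply by $\psi_t^2$, integrate by parts and complete the square. This gives
\[
(\theta'-C\theta)\int\frac{\psi_t^2}{\varphi_t}\leq\int|\nabla\psi_t|^2+\tfrac12R_{\gamma_t}\psi_t^2=\lambda_t .
\]
Hence there is a continuous positive function $w$ with
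\begin{equation}\label{eq-gronwall}
0\leq e^{-Ct}\theta(t)\leq\int_0^tw(\tau)\lambda_\tau\,d\tau .
\end{equation}
For small $t$, the maximum of $w$ on $[0,t]$ is at most twice its minimum. So the negative and positive parts of $\lambda_\tau$ satisfy $\int_0^t\lambda^-_\tau\leq2\int_0^t\lambda^+_\tau$.

Suppose that $\theta$ vanishes on no interval $[0,t_1]$. By \eqref{eq-gronwall}, $\lambda_\tau$ then has a positive maximum on each such interval. A point $t$ where this maximum is attained is positive, since $\lambda_0=0$, and for small $t_1$ it satisfies \eqref{eq-record}. By Lemma \ref{lem-path}, $(\gamma,\omega)$ admits collars, which is a contradiction. So $\theta(t)=0$ for small $t$.
\end{proof}

It remains to continue this foliation until it meets the outer boundary, in the manner of \cite{EGM}. The leaves might first run into each other or into another part of the horizon. Andersson and Metzger \cite{AM} handle nearly touching sheets of a MOTS by surgery; we instead deform the data in the thin region between the sheets.

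\begin{thm}\label{thm-perturb}
Let $\Omega$ be a fill-in with horizon. Assume one of the following:
\begin{enumerate}[(i)]
\item $n\leq4$;
\item some component of the horizon is not Ricci-flat;
\item $H>|P|$ on the outer boundary.
\end{enumerate}
Then $\Omega$ is flexible.
\end{thm}

\begin{proof}
Cases (i) and (ii) follow from Lemma \ref{lem-local}, applied to $K$ or $-K$. Suppose then that (iii) holds on the outer boundary $\Sigma$, and that $\Omega$ is rigid. Replacing $K$ by $-K$ if necessary, we may assume that some horizon component $S$ is a MOTS.

Consider the collar neighbourhoods $U\cong[0,1]\times S$ of $S$ whose other boundary component is a MOTS in the interior of $\Omega$. The closure of $\Omega\setminus U$ is again a rigid fill-in. So by Lemma \ref{lem-local} such collars exist, each is properly contained in another, and the MOTS bounding each has $\chi=0$.

Choose an increasing sequence $U_j$ of such collars, so that the volume of $U_{j+1}$ is within $1/j$ of the supremum among those containing $U_j$. Let $S_j$ be the MOTS bounding $U_j$, and let $\Omega_j$ be the closure of $\Omega\setminus U_j$. We will show that the $U_j$ converge to a collar of the same kind. That collar is properly contained in another, which contradicts the choice of the $U_j$.

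Since $A=-K|_{TS_j}$, the second fundamental forms of the $S_j$ are uniformly bounded in every $C^k$. So in a ball of small fixed radius, $S_j$ is a union of disjoint graphs with uniform bounds. We call these \emph{sheets}.

\emph{Step 1. There is a $\delta>0$ such that no geodesic in $\Omega_j$ of length less than $\delta$, leaving $S_j$ orthogonally, ends on a MOTS component of the horizon of $\Omega_j$.}

Suppose instead that along a subsequence there are such geodesics, with lengths $d_j\to0$. We may assume that they meet $\p\Omega_j$ only at their endpoints. Take normal coordinates $(x,z)$ at the initial point, with the geodesic along the $z$-axis, and rescale lengths by $d_j^{-1/2}$. The metrics converge smoothly to the Euclidean metric, and $K\to0$. The sheets through the two endpoints are disjoint and their curvatures tend to zero, so both converge smoothly to $\{z=0\}$. The slab between them over $\{|x|\leq2\}$ lies in $\Omega_j$. Indeed, any other sheet of $\p\Omega_j$ entering it would be a graph between the two, and so would meet the geodesic.

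On this slab, set $\varrho=1-|x|^2$ and
\[
v=-\Phi(\varrho)-Mz^2\zeta(x),\qquad\eta=\Phi'(\varrho),
\]
where $\zeta$ and $M$ are chosen as follows. For small $\varrho>0$ we have $|\nabla\varrho|\geq\frac32$. So there is a $\varrho_o>0$ such that, for all large $j$,
\[
\Q(-\Phi(\varrho),\eta)\geq\Phi''\big(|\nabla\varrho|^2-|\nabla\varrho|\big)-C\Phi'>0\qquad\text{on }\{0<\varrho\leq\varrho_o\}.
\]
Let $\zeta\geq0$ equal $1$ on $\{\varrho\geq\varrho_o\}$ and vanish on $\{\varrho\leq\varrho_o/2\}$.

On the part of the slab where $\varrho\geq\varrho_o/2$, the function $\Q(v,\eta)$ converges uniformly to $2M\zeta$ plus the Euclidean value of $\Q(-\Phi(\varrho),\eta)$. We fix $M$ so large that this limit is positive. On the same region, $\p_\nu v\to0$ on the two sheets, while $\eta$ has a positive lower bound. Where $\varrho\leq\varrho_o/2$, we have $|\p_\nu v|=\Phi'|\p_\nu\varrho|\leq\eta$ on the two sheets for large $j$.

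Both $v$ and $\eta$ vanish for $|x|\geq1$, so they extend smoothly by zero to $\Omega_j$. For large $j$ they satisfy hypothesis (iii) of Lemma \ref{lem-spread}, which contradicts the rigidity of $\Omega_j$.

\emph{Step 2. A subsequence of the $S_j$ converges smoothly to an embedded MOTS $S_\infty$.}

The thin gaps between consecutive sheets of $S_j$ lie alternately in $U_j$ and in $\Omega_j$. By Step 1, a gap in $\Omega_j$ cannot be arbitrarily thin. So a ball of sufficiently small fixed radius meets at most two sheets. The areas of the $S_j$ are therefore bounded, and a subsequence converges smoothly to a closed connected immersed MOTS $S_\infty$.

Suppose that two sheets of $S_\infty$ touch at a point $p$. By Step 1, for large $k$, the part of $U_k$ in a fixed neighbourhood of $p$ is exactly the gap between the two corresponding sheets of $S_k$. Fix a large $j$ and let $k\to\infty$. Since $U_j\subset U_k$, the gap of $S_j$ is contained in that of $S_\infty$. But the first has positive thickness everywhere, while the second has zero thickness at $p$. So $S_\infty$ is embedded.

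\emph{Step 3. $S_\infty$ is disjoint from $\p\Omega$.}

It misses $S$, because $U_j\supset U_1$. Suppose it touches another boundary component $T$. The thin gap between $S_j$ and $T$ lies in $\Omega_j$, so at the touching point the normal of $S_\infty$ points out of $\Omega$. There are three cases.

If $T=\Sigma$, then comparing mean curvatures gives $\theta_+\leq0$ at that point of $\Sigma$, contrary to (iii). If $T$ is a MOTS component of the horizon, we contradict Step 1. If $T$ is a MITS, then it has $\theta_+=0$ with respect to the normal pointing out of $\Omega$, and the strong maximum principle gives $S_\infty=T$. Then $S_j$ is a graph over $T$, and the layer between them is a component of $\Omega_j$ that misses $\Sigma$. This is impossible, since $\Omega_j$ is connected.

So $S_\infty$ bounds a collar of the kind considered, and this collar contains every $U_j$. As explained above, this is a contradiction.
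\end{proof}

\section{Equivalence of definitions}\label{S-defns}

Once the inner boundary is trapped, the energy condition places almost no restriction on what lies behind it. Let $(X,g)$ be any compact Riemannian manifold that is a product near its boundary, and let $K=-cg$ with $c>0$. Then $J=0$ and $2\mu=R_g+n(n-1)c^2$, so the strict DEC holds for large $c$. With respect to the outward normal, $\p X$ has $(\theta_+,\theta_-,\omega)=(-mc,mc,0)$. Taking $f$ to be a large negative constant in \eqref{eq-crease}, we see that
\begin{equation}\label{eq-filler}
\text{these data are $\succ$ all data with the same metric and $\theta_+<0$.}
\end{equation}
With $K=+cg$, the same holds for data with $\theta_-<0$. A related use of boosts to absorb unfavourable corners appears in \cite{FHH}.

To join the two kinds of trapped component, we use the fact that in dimension $m\geq2$ every cobordism class contains a nonempty manifold of positive scalar curvature. In the oriented case this is shown in \cite{GL}. In the unoriented case it holds because the cobordism ring is generated by even-dimensional real projective spaces and Dold manifolds \cite{Dold}, all of which carry such metrics.

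\begin{prop}\label{prop-behind}
Let $\D$ be trapped Bartnik data on a closed null-cobordant manifold $S$, and let $\veps>0$. Then there is a connected data set $Z$ with outer boundary $S$ and $\D(Z)\succ\D$, which satisfies the DEC, strictly along $S$. It can be chosen to be of any one of the following types:
\begin{enumerate}[(i)]
\item $Z$ is asymptotically flat with two ends and no inner boundary, and $\ar(Z)>|S|-\veps$;
\item $Z$ is compact, its inner boundary consists of two MOTS, and $\ar(Z)>|S|-\veps$;
\item $Z$ is compact with no inner boundary.
\end{enumerate}
\end{prop}

\begin{proof}
Write $S=S_+\sqcup S_-$, with $\theta_+<0$ on $S_+$ and $\theta_-<0$ on $S_-$. Let $(Y,h)$ be a nonempty closed manifold of positive scalar curvature that is cobordant to $S_+$. Up to orientation, it is then also cobordant to $S_-$. So there are compact connected manifolds $X_\pm$ with
\[
\p X_\pm=S_\pm\sqcup Y\sqcup\Sph^m .
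\]

On $[0,1]\times Y$ take $g=ds^2+h$ and $K=c_1(2s-1)g$. This satisfies the DEC for small $c_1>0$, since $\mu\geq\frac12R_h$ and $|J|=2mc_1$. With respect to the normal pointing into the cylinder, it has $\theta_+<0$ at $s=0$ and $\theta_-<0$ at $s=1$.

Take also two copies of the Schwarzschild data
\[
g=(1+|x|^{2-n})^{4/(n-2)}\delta,\qquad K=0,\qquad|x|\geq\tfrac12 .
\]
The boundary of each has $\theta_\pm<0$ with respect to $\p_{|x|}$.

Give $X_\pm$ metrics that are products near the boundary and induce the metrics of the pieces to be attached, including $\gamma$ on $S_\pm$. Set $K=\mp cg$ on $X_\pm$, with $c$ large. By \eqref{eq-filler} and Proposition \ref{prop-glue}, we can join $X_+$ to $X_-$ through the cylinder, and attach a Schwarzschild end to each sphere. This gives a connected asymptotically flat data set $Z_o$ with boundary $S$, satisfying the DEC. If we omit the spheres and the Schwarzschild ends, we obtain (iii).

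For (i) we need to control the area. Since $Z_o$ is connected and has a Euclidean end, there is a constant $C$ such that
\[
\int_S|\phi|\,dA_\gamma\leq C\int_{Z_o}|d\phi|
\]
for all compactly supported Lipschitz $\phi$. This follows by integrating along rays in the end, and then using the Poincar\'e and trace inequalities on the compact part.

Choose $\Lambda\geq1$ with $\Lambda^m\geq C$, and replace the data on $Z_o$ by $(\Lambda^2g,\Lambda K)$. Attach the collar $[-1,0]\times S$ with metric $ds^2+\rho(s)^2\gamma$, where $\rho\geq1$, $\rho=\Lambda$ near $-1$, and $\rho=1$ near $0$. On the part over $S_\pm$ set $K=\mp c_2g$, with $c_2$ large. For any test function $\phi$ in \eqref{eq-area} on the union,
\begin{align*}
|S|&\leq\int_{[-1,0]\times S}|d\phi|+\int_S\phi(-1,\cdot)\,dA_\gamma\\
&\leq\int_{[-1,0]\times S}|d\phi|+C\Lambda^{-m}\int_{(Z_o,\Lambda^2g)}|d\phi| .
\end{align*}
So the union has enclosing area at least $|S|$.

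The boundary of $Z_o$ has $\theta_\pm<0$ on $S_\pm$ for either choice of normal. So \eqref{eq-filler} applies at both ends of the collar. At $s=-1$ it lets us smooth the seam by Proposition \ref{prop-glue}, and at $s=0$ it gives $\D(Z)\succ\D$. This proves (i).

For (ii), cut off the two ends at the minimal spheres $|x|=1$ and use (A2).
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-defns}
Let $\Sigma$ be a closed connected separating hypersurface in an asymptotically flat initial data set satisfying the DEC, as in Definition \ref{def-Bray}, and let $\D$ be its Bartnik data. Assume one of the following:
\begin{enumerate}[(i)]
\item $n=3$ or $n=4$;
\item $H\neq\pm P$ at every point of $\Sigma$.
\end{enumerate}
Then
\[
\m_{in}(\Sigma)=\m_{BB}(\D).
\]
\end{thm}

\begin{proof}
The inequality $\m_{in}\leq\m_{BB}$ is noted in \cite[Remark 2.5]{EKM}. We give a proof that needs neither hypothesis, and no existence theorem for MOTS. Let $\Omega$ be a fill-in as in Definition \ref{def-Bray}. Cut off its ends at large coordinate spheres, which are trapped with respect to the normal pointing towards $\Sigma$. Attach a piece of type (ii) from Proposition \ref{prop-behind}. By (A2), (A3) and Proposition \ref{prop-glue}, the result is a fill-in with horizon that induces $\D$ and has enclosing area at least $\ar(\Omega)-2\veps$.

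For the reverse inequality, note that $\Sigma$ is null-cobordant, since it bounds $M_+$ with its ends capped off.

Suppose first that $\D$ is trapped. Apply Proposition \ref{prop-behind}(i) to $\D$, and then Lemma \ref{lem-nudge}. This gives fill-ins as in Definition \ref{def-Bray} with enclosing area arbitrarily close to $|\Sigma|$. No fill-in has enclosing area greater than $|\Sigma|$, so the two masses agree.

Suppose now that $\D$ is not trapped, and let $\Omega$ be a fill-in with horizon with $\D(\Omega)\succeq\D$. Under hypothesis (ii), $\theta_+$ and $\theta_-$ have no zeros on the connected manifold $\Sigma$, so both are positive. By \eqref{eq-crease}, the outer boundary of $\Omega$ then has $H>|P|$. So under either hypothesis, Theorem \ref{thm-perturb} shows that $\Omega$ is flexible. We obtain a data set $\Omega'$ satisfying the strict DEC, with trapped inner boundary, $\D(\Omega')\succ\D$ and $\ar(\Omega')>\ar(\Omega)-\veps$.

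The inner boundary of $\Omega'$ is cobordant to $\Sigma$, and hence null-cobordant. Attach to it a piece of type (i) from Proposition \ref{prop-behind}, using Proposition \ref{prop-glue}. Then attach $M_+$ along the outer boundary, using Lemma \ref{lem-nudge}. The result is a smooth asymptotically flat data set without boundary, which satisfies the DEC and contains $M_+$ unchanged. The other side of $\Sigma$ has two ends, and by (A3) its enclosing area is at least $\ar(\Omega)-4\veps$. Letting $\veps\to0$ gives $\m_{in}(\Sigma)\geq\m(\Omega)$, and we take the supremum over $\Omega$.
\end{proof}

\begin{remark}
The first paragraph of the proof produces fill-ins with horizon that induce $\D$ exactly. So under the hypotheses of Theorem \ref{thm-defns}, forbidding creases in the definition of $\m_{BB}$ does not change its value. The proof also computes the inner mass of trapped data: it is $\frac12(|\Sigma|/|\Sph^m|)^{\frac{n-2}{n-1}}$.
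\end{remark}

We briefly comment on the hypotheses. They are used only to exclude rigid fill-ins. By Theorem \ref{thm-perturb}(ii), in the undecided case we still have $\m_{in}(\Sigma)\geq\m(\Omega)$ for every competitor $\Omega$ whose horizon has a component that is not Ricci-flat. The full conjecture would follow if Lemma \ref{lem-flat} held for all closed Ricci-flat manifolds, and we do not know whether it does. We also point out that our fill-ins have $K\neq0$ even when $\Omega$ is time-symmetric. Nothing is claimed here about the inner mass defined using only time-symmetric fill-ins.

\section{Fill-ins without horizon}\label{S-cap}

In this final section we apply the same tools to the problem of capping off a horizon. Here the Bartnik data are not assumed to come from an ambient initial data set.

\begin{thm}\label{thm-cap}
Let $\D$ be Bartnik data on a closed connected manifold $\Sigma$, and suppose there is a fill-in with horizon $\Omega$ with $\D(\Omega)\succeq\D$. Assume that $n\leq4$, or that $H\neq\pm P$ everywhere on $\Sigma$, or that some component of the horizon is not Ricci-flat. Then $\D$ is induced on the entire boundary of a compact initial data set satisfying the DEC if and only if $\Sigma$ is null-cobordant.
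\end{thm}

\begin{proof}
Necessity is clear, so suppose that $\Sigma$ is null-cobordant. We first find a compact $W$ with no inner boundary and $\D(W)\succ\D$, which satisfies the DEC, strictly along its boundary. If $\D$ is trapped, this is Proposition \ref{prop-behind}(iii). Otherwise $\Omega$ is flexible, as in the proof of Theorem \ref{thm-defns}, and we attach a piece of type (iii) to the resulting $\Omega'$.

To match $\D$ exactly, consider on $(-\delta,\delta)\times\Sigma$ the data
\[
g=ds^2+\big(1+\tfrac2mHs-cs^2\big)\gamma,\qquad K=\tfrac1mP\gamma+ds\otimes\omega+\omega\otimes ds .
\]
These induce $\D$ at $s=0$. There $J$ is independent of $c$, while $\mu$ equals $mc$ plus terms independent of $c$. So the DEC holds if $c$ is large and $\delta$ is small. Lemma \ref{lem-nudge} now completes the proof.
\end{proof}

\begin{remark}
The fill-ins of \cite[Theorem 1]{EKM} have horizon homothetic to $(\Sigma,\gamma)$. The hypothesis of that theorem implies $L_{\gamma,0}(H^{-1})>0$, so $\gamma$ is not Ricci-flat. Those data therefore admit a fill-in without horizon, in every dimension, exactly when $\Sigma$ is null-cobordant. Ellithy, Kakkat and McCormick obtain such fill-ins in dimension $3$.
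\end{remark}

\end{document}
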